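\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bQ}{\bar Q}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\begin{document}
\title[Polynomial solutions of quantum isomonodromic systems]
{Integral formulas for all polynomial solutions of quantum isomonodromic systems}
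\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study H.~Nagoya's quantization of the isomonodromic Hamiltonian systems of
K.~Fuji, T.~Suzuki and T.~Tsuda. When a certain parameter equals a positive
integer $M$, the quantum system has solutions which are polynomials of degree $M$.
For $M\ge2$, Nagoya expressed particular solutions as integrals after fixing
$L-2$ further parameters. We give an integral formula of Euler type with no
condition on these parameters. Outside a locally finite union of hyperplanes in
the parameter space, we prove that the monodromy is irreducible and that the
formula gives every solution of degree at most $M$. For arbitrary parameters, every
polynomial solution is obtained from the formula by limits and, for one
exceptional family, extraction of coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Let $L\ge2$ and $N\ge1$ be integers, put $K=L-1$, and let $\ka$ be a nonzero
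complex number. This paper is about the Schr\"odinger system
\begin{equation}\label{Sch}
\ka\frac{\pa}{\pa z_i}\Psi(\bq,\bz)
=H_i\Big(\bq,\frac{\pa}{\pa\bq},\bz\Big)\Psi(\bq,\bz)\qquad(1\le i\le N)
\end{equation}
in the variables $\bq=(q_n^{(i)})_{1\le n\le K,\,1\le i\le N}$ and
$\bz=(z_1,\dots,z_N)$. The Hamiltonians, recalled in Definition \ref{def H},
contain complex parameters $e_n,\ka_n$ $(0\le n\le K)$ and $\theta_i$
$(1\le i\le N)$. They depend on them only through
\[
\nu=\ka_0-\sum_{i=1}^N\theta_i,\qquad
\mu=(e_1-e_0,\dots,e_K-e_0,\ \ka_1,\dots,\ka_K,\ \theta_1,\dots,\theta_N).
\]

H.~Nagoya \cite{Na} introduced \eqref{Sch} as a quantization of the
isomonodromic Hamiltonian systems found by K.~Fuji and T.~Suzuki
\cite{FS}, \cite{Su} and by T.~Tsuda \cite{Ts1}. For $N=1$ the quantum equation
appeared in Y.~Yamada's conjecture on instanton partition functions with a surface
operator \cite{Ya}. N.~Nekrasov and A.~Tsymbaliuk have since proved that these
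power series satisfy a four-point Knizhnik--Zamolodchikov (KZ) equation \cite{NT}.

If $\nu=M$ is a positive integer, the Hamiltonians preserve the space $V(M)$ of
polynomials in $\bq$ of degree at most $M$. For $M=1$, Nagoya showed that Tsuda's
generalization \cite{Ts2} of the Euler integral for ${}_LF_{L-1}$ gives solutions
with values in $V(1)$. His main theorem \cite[Theorem 4.3]{Na} gives particular
solutions for $M\ge2$ under the additional hypothesis
\begin{equation}\label{restriction}
\ka_2=\ka_3=\dots=\ka_{L-1}=1.
\end{equation}
We remove this hypothesis, and we show that the resulting integrals account for
all polynomial solutions.

The integration variables of \cite{Na} form $K$ groups
$t_n=(t_n^{(1)},\dots,t_n^{(M)})$, and consecutive groups are coupled by
$\prod_{a,b}(t_{n-1}^{(a)}-t_n^{(b)})^{-1/\ka}$. We replace this coupling by a
family of kernels $g_\sigma(\ka_n;t_{n-1},t_n)$ indexed by permutations
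$\sigma\in\Sg_M$. Each kernel is an explicit rational function times a product of
powers of differences, and it involves $\binom M2$ further integration variables
(Definition \ref{def kernel}). Write $\Delta(x)=\prod_{a<b}(x_b-x_a)$,
$t_0^{(a)}=1$, $\sigma_0=\mathrm{id}$, and
\begin{equation}\label{alpha}
\alpha_n=e_{n+1}-e_n+\ka_{n+1}\quad(1\le n<K),\qquad \alpha_K=e_0-e_K+1.
\end{equation}

\begin{thm}
Let $\nu=M\in\Z_{\ge1}$ and let $\mu$ be arbitrary. For every twisted cycle $C$,
\begin{align*}
\int_C&\big(\Delta(t_1)\Delta(t_K)\big)^{1/\ka}
\prod_{a=1}^M\left\{\frac{(1-t_1^{(a)})^{-(\ka_1+M-1)/\ka}}{(1-t_1^{(a)})\,t_K^{(a)}}
\prod_{n=1}^K(t_n^{(a)})^{\alpha_n/\ka}
\prod_{i=1}^N(1-z_it_K^{(a)})^{\theta_i/\ka}\right\}\\
&\times\sum_{\sigma_1,\dots,\sigma_K\in\Sg_M}\ \prod_{n=2}^K
g_{\sigma_n\sigma_{n-1}^{-1}}(\ka_n;t_{n-1},t_n)
\prod_{a=1}^M\left(1-\sum_{i,n}
\frac{t_{n-1}^{(\sigma_{n-1}(a))}-t_n^{(\sigma_n(a))}}{1-z_it_K^{(\sigma_K(a))}}\,
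q_n^{(i)}\right)
\end{align*}
is a solution of \eqref{Sch} with values in $V(M)$. The integral has dimension
$KM+(K-1)\binom M2$.
\end{thm}
(see Theorem \ref{thm IF})

\medskip

By a \emph{linear form} we mean a polynomial $\ell(\mu)$ of degree at most one with
rational coefficients.

\begin{thm}
Let $\nu=M\in\Z_{\ge1}$. There is a finite set $\mathcal R$ of nonzero linear forms,
depending only on $L,N,M$, with the following property. If
$\ell(\mu)\notin\ka\Z$ for all $\ell\in\mathcal R$, then the
$\binom{KN+M}{M}$-dimensional space of $V(M)$-valued solutions has irreducible
monodromy, and each of its elements is one of the integrals above. For all other
$(\ka,\mu)$ with $\ka\neq0$, each $V(M)$-valued solution is a limit of such integrals.
\end{thm}
(see Theorem \ref{thm complete})

\medskip

The remaining hypothesis $\nu=M$ is necessary for the existence of nonconstant
polynomial solutions, unless $\ka_1,\dots,\ka_K$ are all non-positive integers.
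We reduce that exceptional family to the system with $N+1$ time variables. This
gives all polynomial solutions of \eqref{Sch}, for all values of $\nu$ and $\mu$
(Corollary \ref{cor all}). We do not determine the smallest possible set
$\mathcal R$.

Section 2 rewrites the Hamiltonians and describes their residues. Section 3
classifies polynomial solutions and proves irreducibility. The integral formula is
proved in section 4, and its completeness in section 5.

\begin{re}
The system \eqref{Sch} can be read as a trigonometric KZ equation for
$\mathfrak{gl}_L$. For highest weight modules, integral solutions are due to
V.~Schechtman and A.~Varchenko \cite{SV}, and generic completeness is known; see
\cite{FMTV}, \cite{Ta}. That theory applies to $L=2$ and to the exceptional family
just mentioned. For $L\ge3$ and generic $\ka_n$, however, the module at the point
$1$ has no highest weight vector. For $N=1$ there is another approach, through the
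duality of V.~Tarasov and A.~Varchenko and integrals of Mellin--Barnes type
\cite{Ta}. Integrals for some other modules without highest weight were given by
K.~Iohara and F.~Malikov \cite{IM}.

The idea of the kernel comes from V.~Fateev and A.~Litvinov. The sum
$\sum_\sigma g_\sigma$ is a holomorphic counterpart of the integrand of their scalar
kernel \cite[(1.36)]{FL1}, which they used in Liouville and $\mathfrak{sl}_3$ Toda
theory \cite{FL1}, \cite{FL2}. Here we need the individual terms $g_\sigma$, whose
rational parts resemble the weight functions of \cite{SV}, and their differential
equations. These equations are a form of the KZ equations in complex rank, for which
P.~Etingof, I.~Motorin, A.~Varchenko and I.~Zhu \cite{EMVZ} obtained integral
solutions by duality. In section 4 we follow \cite{Na} in the choice of
coboundaries and in reducing the computation to two sets of variables.
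\end{re}

\section{Hamiltonian}

Let $p_n^{(i)}=\pa/\pa q_n^{(i)}$ for $1\le n\le K$, $1\le i\le N$, and put
\[
Q_{jk}=\sum_{n=1}^Kq_n^{(j)}p_n^{(k)},\quad \Theta_i=\theta_i+Q_{ii},\quad
D_m=\sum_{j=1}^Nq_m^{(j)}p_m^{(j)},\quad D=\sum_{m=1}^KD_m .
\]
For $i,m\ge1$ we extend the notation by
\[
q_0^{(i)}=\Theta_i,\quad p_m^{(0)}=\ka_m+D_m,\quad q_0^{(0)}=\nu-D,\quad
p_0^{(i)}=q_m^{(0)}=p_0^{(0)}=-1 .
\]
A sum over $j\ne i$ always runs through $1\le j\le N$.

\begin{dfn}[{\cite[Definition 2.1]{Na}}]\label{def H}
The Hamiltonians are given by
\begin{align*}
z_iH_i={}&\sum_{n=0}^Ke_nq_n^{(i)}p_n^{(i)}
+\sum_{j=0}^N\sum_{0\le m<n\le K}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}
+\frac1{z_i-1}\sum_{m,n=0}^Kq_m^{(i)}p_m^{(0)}q_n^{(0)}p_n^{(i)}\\
&+\sum_{j\ne i}\frac{z_j}{z_i-z_j}
\Big(\sum_{m,n=0}^Kq_m^{(i)}p_n^{(i)}q_n^{(j)}p_m^{(j)}-\theta_i\theta_j\Big)
+\theta_i(e_0+\nu).
\end{align*}
\end{dfn}

For each $i\ge1$, the operators $E^{(i)}_{mn}=q_m^{(i)}p_n^{(i)}$ $(0\le m,n\le K)$
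satisfy the commutation relations of the matrix units of $\mathfrak{gl}_L$
\cite[Lemma 2.4]{Na}. Writing out the terms with an index $0$, we get
\begin{equation}\label{H}
z_iH_i=\nu\theta_i+\sum_{n=1}^K(e_n-e_0)q_n^{(i)}p_n^{(i)}+\sum_{j=1}^NP_{ij}
+\sum_{j\ne i}\frac{z_j\,\Omega_{ij}}{z_i-z_j}
+\sum_{0\le m<n\le K}X^{(i)}_{mn}+\frac{\Omega_i}{z_i-1}.
\end{equation}
Here
\begin{align*}
P_{ij}&=-\Theta_iQ_{ji}+\sum_{1\le m<n\le K}q_m^{(i)}q_n^{(j)}p_m^{(j)}p_n^{(i)},
\qquad \Omega_i=\sum_{m,n=0}^KX^{(i)}_{mn},\\
\Omega_{ij}&=\Theta_i\Theta_j-\theta_i\theta_j-\Theta_iQ_{ji}-\Theta_jQ_{ij}
+\sum_{m,n=1}^Kq_m^{(i)}q_n^{(j)}p_m^{(j)}p_n^{(i)},
\end{align*}
and, for $m,n\ge1$,
\begin{equation}\label{X}
\begin{aligned}
X^{(i)}_{00}&=\Theta_i(\nu-D),&X^{(i)}_{0n}&=\Theta_ip_n^{(i)},\\
X^{(i)}_{m0}&=-q_m^{(i)}(\ka_m+D_m)(\nu-D),\quad&
X^{(i)}_{mn}&=-q_m^{(i)}(\ka_m+D_m)p_n^{(i)}.
\end{aligned}
\end{equation}
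For $j\ne i$ we also have
\begin{equation}\label{PE}
P_{ij}=\sum_{0\le m<n\le K}E^{(i)}_{mn}E^{(j)}_{nm},\qquad
\Omega_{ij}=\sum_{m,n=0}^KE^{(i)}_{mn}E^{(j)}_{nm}-\theta_i\theta_j .
\end{equation}

For a monomial $q^A=\prod(q_n^{(i)})^{A_{n,i}}$ put $d_n(A)=\sum_iA_{n,i}$ and
$d(A)=\sum_nd_n(A)$. All terms of \eqref{H} other than the $X^{(i)}_{mn}$ preserve
every $d_n$. Hence \eqref{X} shows, as observed in \cite{Na}, that the $H_i$ preserve
\begin{align*}
V(M)&=\operatorname{span}\{q^A\mid d(A)\le M\}&&\text{if }\nu=M\in\Z_{\ge0},\\
F(T)&=\operatorname{span}\{q^A\mid d_n(A)\le T_n\text{ for all }n\}
&&\text{if }-\ka_n=T_n\in\Z_{\ge0}\ (1\le n\le K).
\end{align*}

\subsection{Residues}
In this subsection $\nu=M$. We may identify $V(M)$ with the space of homogeneous
polynomials of degree $M$ in $\bq$ and one more variable $q_*$. For fixed $i$, this
turns \eqref{X} into
\begin{equation}\label{Xhom}
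\begin{gathered}
X^{(i)}_{mn}=\hat q_m\hat p_n\quad(0\le m,n\le K),\qquad
\hat q_0=q_*\Theta_i,\quad \hat p_0=\pa/\pa q_*,\\
\hat q_m=-q_m^{(i)}(\ka_m+D_m),\quad\hat p_m=p_m^{(i)}\quad(m\ge1).
\end{gathered}
\end{equation}
Let $R_i^0$ and $R_i^\infty$ be the values of $z_iH_i$ at $z_i=0$ and $z_i=\infty$.
They do not depend on $\bz$, and
\[
H_i=\frac{R_i^0}{z_i}+\frac{\Omega_i}{z_i-1}+\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},
\qquad R_i^\infty=R_i^0+\Omega_i+\sum_{j\ne i}\Omega_{ij}.
\]
Put $\hgt_i(A)=\sum_nnA_{n,i}$.

\begin{lem}\label{lem eig}
{\rm(1)} In the monomial basis of $V(M)$, the off-diagonal part of $R_i^\infty$
strictly lowers $\hgt_i$, and that of $R_i^0$ strictly raises it. For both operators,
the diagonal entry at $q^A$ is $\sum_n(e_n-e_0)A_{n,i}$ plus a linear form not
involving the $e_n$.

{\rm(2)} There is a finite set of linear forms, not involving the $e_n$, whose values
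include all eigenvalues of $\Omega_i$ and $\Omega_{ij}$ on $V(M)$.
\end{lem}

\begin{proof}
The operator $P_{ii}$ is diagonal. The operators $X^{(i)}_{mn}$ and
$E^{(i)}_{mn}E^{(j)}_{nm}$ $(j\neq i)$ change $\hgt_i$ by $m-n$ and are diagonal for
$m=n$. Those with $m<n$ occur in $R_i^\infty$, and those with $m\ge n$ occur in
$R_i^0$. This gives (1).

The operator $\Omega_i$ preserves the exponents $A_{n,j}$ with $j\ne i$. Fix them and
write $x_0,\dots,x_K$ for $q_*,q_1^{(i)},\dots,q_K^{(i)}$. Then $\Omega_i$ acts on
homogeneous polynomials in $x$ of some degree $d\le M$. By \eqref{Xhom} it equals
$J_+J_-$, where
\[
J_-=\sum_{m=0}^K\pa_{x_m},\qquad J_+=-\sum_{m=0}^Kx_m(c_m+x_m\pa_{x_m}),
\]
$c_0=1-d-\theta_i$, and $c_m=\ka_m+\sum_{j\ne i}A_{m,j}$ for $m\ge1$. In degree $k$ we
have $J_-J_+=J_+J_--\sum_mc_m-2k$. A nonzero eigenvalue of $J_+J_-$ in degree $k+1$ is
an eigenvalue of $J_-J_+$ in degree $k$. Induction on $k$ gives (2) for $\Omega_i$.

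The Casimir element $\sum E^{(i)}_{mn}E^{(i)}_{nm}$ is the scalar
$\theta_i^2-K\theta_i$. Let $\mathrm{Cas}$ be the Casimir element of the action
$E^{(i)}+E^{(j)}$ on polynomials in $q^{(i)},q^{(j)}$, and put
$\theta=\theta_i+\theta_j$. By \eqref{PE},
$2\Omega_{ij}=\mathrm{Cas}-\theta^2+K\theta$. The operators
$E^{(i)}_{mn}+E^{(j)}_{mn}$ with $m<n$ lower $\hgt_i+\hgt_j$ and do not raise the
degree. So each eigenvalue occurring in degree at most $M$ occurs on a highest weight
vector of weight $\Lambda=(-\theta-\sum d_n,d_1,\dots,d_K)$, with integers $d_n\ge0$
and $\sum d_n\le M$. There $\mathrm{Cas}=\sum_{m=0}^K\Lambda_m(\Lambda_m+K-2m)$. The
term $\theta^2$ cancels, and (2) follows.
\end{proof}

\section{Schr\"odinger system}

Let $\mathcal Z=\{\bz\mid z_i\ne0,1,\ z_i\ne z_j\ (i\neq j)\}$. A \emph{polynomial
solution} is a solution of \eqref{Sch} of the form $\sum_Ac_A(\bz)q^A$, where the sum
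is finite and the $c_A$ are holomorphic near a point of $\mathcal Z$. The operators
$\ka\pa_{z_i}-H_i$ commute with each other \cite[Proposition 3.1]{Na}. Hence, if a
finite-dimensional space is stable under all $H_i$, each of its vectors is the
initial value of a unique solution with values in that space.

In the next statement we put $V(\nu)=0$ if $\nu\notin\Z_{\ge0}$. We also put
$T=(-\ka_1,\dots,-\ka_K)$, and $F(T)=0$ if $T\notin\Z_{\ge0}^K$.

\begin{prop}\label{prop class}
Every polynomial solution is the sum of a $V(\nu)$-valued solution and an
$F(T)$-valued solution.
\end{prop}

\begin{proof}
It is enough to show that a polynomial solution $\Psi$ takes values in
$W=V(\nu)+F(T)$. This space is spanned by monomials, and a monomial divisible by a
monomial outside $W$ is again outside $W$. Suppose that $\Psi$ contains monomials
outside $W$. Let $d$ be their largest degree, and let $\Psi_d$ be the part of $\Psi$
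formed by those of degree $d$. Then $d\ne\nu$. Only the terms $X^{(1)}_{m0}$ $(m\ge1)$
of $H_1$ raise the degree, so the part of degree $d+1$ of \eqref{Sch} gives
\begin{equation}\label{top}
\sum_{m=1}^Kq_m^{(1)}(\ka_m+D_m)\Psi_d\in W .
\end{equation}
If some $T_n$ is not in $\Z_{\ge0}$, choose this $n$. Otherwise choose $n$ such that
some monomial of $\Psi_d$ has $d_n(A)>T_n$. Let $r$ be the largest value of $d_n(A)$
in $\Psi_d$. In both cases $\ka_n+r\ne0$. The part of \eqref{top} with $d_n=r+1$ is
therefore a nonzero combination of monomials outside $W$, a contradiction.
\end{proof}

The second family of solutions reduces to the first. Let $T\in\Z_{\ge0}^K$, and put
$|T|=\sum T_n$ and $\theta_0=\nu-|T|$. Consider the system with $N+1$ time variables,
the same $\ka,e_n,\theta_1,\dots,\theta_N$, and
\[
\nu'=|T|,\qquad\ka_n'=\ka_n+1\quad(1\le n\le K),\qquad\theta_{N+1}=\theta_0+1 .
\]
We mark its objects by a prime. Let $\pi\colon V'(|T|)\to F(T)$ be the surjection
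which keeps the monomials with $d_n(A)=T_n$ for all $n$ and then sets
$q_n^{(N+1)}=-1$. Choose a constant $c$ such that $(c\bz,c)\in\mathcal Z'$ near the
base point.

\begin{prop}\label{prop quotient}
The $F(T)$-valued solutions of \eqref{Sch} are exactly the functions
\begin{equation}\label{projection}
\prod_{i=1}^N(1-z_i)^{\theta_0\theta_i/\ka}\ \pi\Psi'(cz_1,\dots,cz_N,c),
\end{equation}
where $\Psi'$ is a $V'(|T|)$-valued solution of the primed system.
\end{prop}

\begin{proof}
We have $\pi X'^{(i)}_{mn}=0$ on $V'(|T|)$. For $m=0$ this holds because the image has
degree less than $|T|$. For $m\ge1$ it holds because $\ka_m'+D_m'$ vanishes on
monomials with $d_m=T_m-1$. The other terms of $H_i'$ preserve every $d_n$.

Let $f$ be homogeneous of multidegree $T$. After setting $q^{(N+1)}_n=-1$, Euler's
identity turns $p_m^{(N+1)}f$ into $(\ka_m+D_m)\pi f$ and $\Theta_{N+1}f$ into
$(\nu-D+1)\pi f$. Comparing with the four cases of \eqref{X}, we find
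\[
\pi E^{(i)}_{mn}E^{(N+1)}_{nm}=\big(X^{(i)}_{mn}-\delta_{m,n}E^{(i)}_{mm}\big)\pi .
\]
Since $\sum_mE^{(i)}_{mm}=-\theta_i$, it follows from \eqref{PE} that
$\pi P'_{i,N+1}=\sum_{m<n}X^{(i)}_{mn}\pi$ and
$\pi\Omega'_{i,N+1}=(\Omega_i-\theta_0\theta_i)\pi$. At $\bz'=(c\bz,c)$ we obtain
\[
\pi\,z_i'H_i'=\Big(z_iH_i-\frac{\theta_0\theta_iz_i}{z_i-1}\Big)\pi\qquad(1\le i\le N).
\]
So \eqref{projection} is a solution. As $\pi$ is onto, every initial value occurs.
\end{proof}

\begin{prop}\label{prop irred}
Let $\nu=M$. There is a finite set $\mathcal R_0$ of nonzero linear forms such that the
monodromy of the $V(M)$-valued solutions is irreducible whenever
$\ell(\mu)\notin\ka\Z$ for all $\ell\in\mathcal R_0$.
\end{prop}

\begin{proof}
Let $\mathcal E$ consist of the diagonal entries in Lemma \ref{lem eig}(1), the forms
in Lemma \ref{lem eig}(2), and the forms $\theta_i+j$, $\ka_n+j$ $(0\le j<M)$. Let
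$\mathcal R_0$ be the set of nonzero forms which are sums of at most $(N+2)\dim V(M)$
elements of $\pm\mathcal E$.

Let $\Psi_1,\dots,\Psi_r$ be a basis of a nonzero space of solutions stable under
monodromy. Their exterior product is multiplied by a constant along each loop, and the
system has regular singularities. Hence
\[
\Psi_1\wedge\dots\wedge\Psi_r
=\prod_iz_i^{a_i}(z_i-1)^{b_i}\prod_{i<j}(z_i-z_j)^{c_{ij}}\cdot u(\bz),
\]
where $u$ is a $\bigwedge^rV(M)$-valued polynomial not divisible by any of $z_i$,
$z_i-1$, $z_i-z_j$. Put $c_{ji}=c_{ij}$ and fix $i$. Looking at leading terms at
$z_i=0,1,z_j,\infty$, we see that
\[
\ka a_i,\qquad\ka b_i,\qquad\ka c_{ij},\qquad
\ka\Big(a_i+b_i+\sum_{j\ne i}c_{ij}+\deg_{z_i}u\Big)
\]
are eigenvalues on $\bigwedge^rV(M)$ of $R_i^0$, $\Omega_i$, $\Omega_{ij}$,
$R_i^\infty$. Each is the value of a sum of $r$ forms from $\mathcal E$. Thus
\[
\ka\deg_{z_i}u=(\ell^\infty-\ell^0-\ell')(\mu),
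\]
where $\ell^0$ and $\ell^\infty$ are any such sums representing the first and last
eigenvalue, and $\ell'$ does not involve the $e_n$. By hypothesis,
$\ell^\infty-\ell^0-\ell'$ must be the zero form. In particular $u$ is constant, so it
is an eigenvector of $R_i^0$ and $R_i^\infty$.

Expand $u$ in the vectors $\bigwedge_{A\in S}q^A$, and put
$w_{n,i}(S)=\sum_{A\in S}A_{n,i}$. Among the sets $S$ which occur, let $S^+$ maximize
and $S^-$ minimize the height $\sum_nnw_{n,i}(S)$. By Lemma \ref{lem eig}(1), we may
take for $\ell^\infty$ the diagonal entry of $R_i^\infty$ at $S^+$, and for $\ell^0$
that of $R_i^0$ at $S^-$. Comparing coefficients of $e_n-e_0$ gives
$w_{n,i}(S^+)=w_{n,i}(S^-)$. So the height is constant on the sets which occur. Any of
them can then serve as $S^+$ or $S^-$, and all have the same numbers $w_{n,i}$.

This holds for every $i$, so $u$ is an eigenvector of the torus which rescales the
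variables $q_n^{(i)}$. The span $W$ of $\Psi_1(\bz),\dots,\Psi_r(\bz)$ is therefore
independent of $\bz$ and spanned by monomials. It is stable under $H_i$, and hence
under $\Omega_i$. The coefficients of $q^A/q_n^{(i)}$ and $q_n^{(i)}q^A$ in
$\Omega_iq^A$ are
\[
A_{n,i}\Big(\theta_i+\sum_mA_{m,i}-1\Big)\quad\text{and}\quad
-(\ka_n+d_n(A))(M-d(A)).
\]
Each is nonzero when the corresponding monomial belongs to $V(M)$. Hence $W=V(M)$.
\end{proof}

\section{Integral formula}

From now on $\nu=M\ge1$, except in Corollary \ref{cor all}.

\subsection{The kernel}
Let $x=(x_1,\dots,x_M)$ and $y=(y_1,\dots,y_M)$. Take a triangular array with rows
$w_k=(w_k^{(1)},\dots,w_k^{(k)})$, $1\le k\le M$, whose last row is $w_M=y$. We call
the entries of $w_1,\dots,w_{M-1}$ the \emph{inner variables}.

\begin{dfn}\label{def kernel}
For $\gamma\in\C$ and $1\le k\le M$, put $\gamma_k=\gamma+M-k$ and
\[
U_k=\left(\frac{\prod_{j<k}(x_k-x_j)\prod_{b,c}(w_{k-1}^{(c)}-w_k^{(b)})}
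{\Delta(w_{k-1})\Delta(w_k)}\right)^{1/\ka}
\frac{\prod_{c}(x_k-w_{k-1}^{(c)})^{(\gamma_k-1)/\ka}}
{\prod_{b}(x_k-w_k^{(b)})^{\gamma_k/\ka}},
\]
where $1\le b\le k$ and $1\le c\le k-1$. For $\sigma\in\Sg_M$, the \emph{kernel} is
\[
g_\sigma(\gamma;x,y)=\sgn(\sigma)\,U_1\cdots U_M\sum_\rho\prod_{k=1}^M
\left(\frac1{x_k-w_k^{(\rho_k(k))}}
\prod_{a=1}^{k-1}\frac1{w_{k-1}^{(\rho_{k-1}(a))}-w_k^{(\rho_k(a))}}\right).
\]
The sum is over $\rho_k\in\Sg_k$ $(1\le k<M)$, and $\rho_M=\sigma$.
\end{dfn}

\begin{exmp}
For $M=1$ the kernel is $(x-y)^{-\gamma/\ka-1}$. For $M=2$ there is one inner variable
$w$, and
\[
g_\sigma=\left(\frac{(x_2-x_1)(w-y_1)(w-y_2)(x_2-w)^{\gamma-1}}
{(y_2-y_1)(x_2-y_1)^\gamma(x_2-y_2)^\gamma(x_1-w)^{\gamma+1}}\right)^{1/\ka}
\frac{\sgn(\sigma)}{(x_1-w)(w-y_{\sigma(1)})(x_2-y_{\sigma(2)})}.
\]
\end{exmp}

\subsection{The formula for arbitrary parameters}
Put
\[
g^{[1]}_\sigma=\Delta(t_1)^{1/\ka}\prod_{a=1}^M(1-t_1^{(a)})^{-(\ka_1+M-1)/\ka-1},
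\qquad g^{[n]}_\sigma=g_\sigma(\ka_n;t_{n-1},t_n)\quad(2\le n\le K),
\]
with a separate set of inner variables for each $n\ge2$. With $\alpha_n$ as in
\eqref{alpha}, let
\[
U_0=\Delta(t_K)^{1/\ka}\prod_{a=1}^M\left\{\frac1{t_K^{(a)}}
\prod_{n=1}^K(t_n^{(a)})^{\alpha_n/\ka}\prod_{j=1}^N(1-z_jt_K^{(a)})^{\theta_j/\ka}\right\}.
\]
For a rational function $f$ of the $t_n^{(a)}$ we define
\begin{equation}\label{bracket}
\langle f\rangle=U_0\sum_{\sigma\in\Sg_M^K}\ \prod_{n=1}^K
g^{[n]}_{\sigma_n\sigma_{n-1}^{-1}}\cdot\sigma(f),
\end{equation}
where $\sigma(f)$ is obtained from $f$ by replacing each $t_n^{(a)}$ by
$t_n^{(\sigma_n(a))}$.

There are $d=KM+(K-1)\binom M2$ integration variables. Let $U$ be the product of
$U_0\,g^{[1]}\prod_at_K^{(a)}(1-t_1^{(a)})$ and the factors $U_1,\dots,U_M$ of all
the kernels. It is a product of powers of affine functions, and each exponent is a
linear form divided by $\ka$. Let $\mathcal T_\bz\subset\C^d$ be the complement of the
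zero sets of these affine functions, including those whose exponents cancel in the
product. Let $\mathcal O$ be the ring of regular rational functions on
$\mathcal T_\bz$. We write $\equiv$ for equality modulo sums of derivatives of
elements of $U\mathcal O$ with respect to the integration variables.

A \emph{twisted cycle} is an element of $H_d(\mathcal T_\bz,\mathcal S^*)$, where
$\mathcal S^*$ is the local system spanned by the branches of $U$. Each removed
hyperplane equates two coordinates, or sets a coordinate equal to $0$, $1$ or $1/z_j$.
So the spaces $\mathcal T_\bz$ form a fibre bundle over $\mathcal Z$, and twisted
cycles can be transported along paths. We always let them vary with $\bz$ in this way.

For one set of variables $t=(t_1,\dots,t_K)$, such as
$t^{(a)}=(t_1^{(a)},\dots,t_K^{(a)})$, put $t_0=1$ and
\[
\tau_n=t_{n-1}-t_n,\qquad h_j=\frac1{1-z_jt_K},\qquad\psi_n^{(j)}=-\tau_nh_j,\qquad
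\chi(t)=1+\sum_{j,n}q_n^{(j)}\psi_n^{(j)} .
\]

\begin{dfn}
We put $\omega=\big\langle\prod_{a=1}^M\chi(t^{(a)})\big\rangle$ and, for a twisted
cycle $C$,
\[
\Psi_C(\bq,\bz)=\int_C\omega\,dt\,dw .
\]
\end{dfn}

\begin{thm}\label{thm IF}
For $\nu=M$ and arbitrary $\mu$ we have $\ka\pa_{z_i}\omega\equiv H_i\omega$ for
$1\le i\le N$. Consequently $\Psi_C$ is a $V(M)$-valued solution of \eqref{Sch} for
every twisted cycle $C$.
\end{thm}

We shall write both sides as sums of terms which affect one or two of the factors
$\chi(t^{(a)})$, and compare these terms. The lemmas used are proved in the next
subsection.

\begin{proof}
Fix $i$. We use the homogeneous notation of \eqref{Xhom}, so that
$\chi=q_*+\sum q_n^{(j)}\psi_n^{(j)}$. Put
\[
\bQ_{jk}=\sum_{n=1}^Kq_n^{(j)}\psi_n^{(k)},\qquad\zeta_j=\frac{z_j}{z_i-z_j},\qquad
\lambda_n=e_0-e_n+1 .
\]
In this proof a prime means evaluation at a second set of variables $t'$. For
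functions $G_1(t)$ and $G_2(t,t')$ let
\[
\{G_1,G_2\}=\Big\langle\sum_aG_1(t^{(a)})\prod_{c\ne a}\chi(t^{(c)})
+\sum_{a\ne b}G_2(t^{(a)},t^{(b)})\prod_{c\ne a,b}\chi(t^{(c)})\Big\rangle .
\]
We use the identities
\begin{equation}\label{hh}
h_i-1=z_it_Kh_i,\qquad h_i-h_j=(z_i-z_j)t_Kh_ih_j,\qquad
h_ih_j=h_i+\zeta_j(h_i-h_j)\quad(j\ne i).
\end{equation}

\emph{The derivative.} From the definitions,
\[
\ka z_i\pa_{z_i}\omega
=\Big\{-\theta_iz_it_Kh_i\chi-\ka\sum_nq_n^{(i)}\tau_nt_K\pa_{t_K}h_i,\ 0\Big\}.
\]
For each $a$ and $n$, add $q_n^{(i)}$ times the relation of Lemma \ref{lem ibp} with
$f=h_i(t^{(a)})\prod_{c\ne a}\chi(t^{(c)})$. The terms containing $\pa_{t_K}h_i$
cancel. We get $\ka z_i\pa_{z_i}\omega\equiv\{I_1,I_2\}$, where
\[
I_1=-\theta_iz_it_Kh_i\chi+\sum_{j=1}^N\theta_jz_jt_Kh_j\bQ_{ii}
+\sum_nq_n^{(i)}\big(\ka_nt_nh_i-\lambda_n\psi_n^{(i)}\big)
\]
and $I_2=\sum_nq_n^{(i)}\tau_nB_n(h_i\chi')$. Lemma \ref{lem B} and the last identity
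in \eqref{hh} give
\begin{align*}
I_2={}&-q_*\bQ_{ii}h_i'+\sum_{j,n}q_n^{(i)}q_n^{(j)}\psi_n^{(j)}t_n'h_i'
-\sum_{j}\sum_{l\le n}q_n^{(i)}q_l^{(j)}\psi_n^{(j)}\psi_l^{(i)\prime}\\
&-\sum_{j\ne i}(\bQ_{ii}-\bQ_{ij})\big(\bQ_{ji}'+\zeta_j(\bQ_{ji}'-\bQ_{jj}')\big).
\end{align*}

\emph{The Hamiltonian.} In \eqref{H}, move all derivatives to the right of all
variables. The only commutator which arises is in $-Q_{ii}^2$, and it contributes
$-Q_{ii}$. By the Leibniz rule, a first derivative acts on one factor of
$\prod_a\chi(t^{(a)})$, and a second derivative acts on an ordered pair of distinct
factors. We have $p_n^{(j)}\chi=\psi_n^{(j)}$. By \eqref{Xhom}, the last two terms of
\eqref{H} add up to $\sum_{m=0}^K\hat q_m\xi_m$, where
\[
\xi_m=\frac{\sum_{n\le m}\hat p_n+z_i\sum_{n>m}\hat p_n}{z_i-1},\qquad
\xi_m\chi=\frac{1-(1-t_m)h_i-z_i(t_m-t_K)h_i}{z_i-1}=-t_mh_i .
\]
Therefore $z_iH_i\omega=\{J_1,J_2\}$, where
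\begin{align*}
J_1={}&\theta_i\Big(\chi-q_*h_i-\sum_j\bQ_{ji}+\sum_{j\ne i}\zeta_j(\bQ_{jj}-\bQ_{ji})\Big)
+\sum_{j\ne i}\theta_j\zeta_j(\bQ_{ii}-\bQ_{ij})\\
&+\sum_nq_n^{(i)}\big(\ka_nt_nh_i-\lambda_n\psi_n^{(i)}\big),\\
J_2={}&-q_*\bQ_{ii}h_i'+\sum_{j,n}q_n^{(i)}q_n^{(j)}\psi_n^{(j)}t_n'h_i'
+\sum_j\Big(\sum_{n<l}q_n^{(i)}q_l^{(j)}\psi_n^{(j)}\psi_l^{(i)\prime}
-\bQ_{ii}\bQ_{ji}'\Big)\\
&+\sum_{j\ne i}\zeta_j(\bQ_{ii}-\bQ_{ij})(\bQ_{jj}'-\bQ_{ji}').
\end{align*}

\emph{Comparison.} Since $\chi=q_*+\sum_j\bQ_{jj}$, the coefficient of $\theta_i$ in
$J_1$ is
\[
q_*(1-h_i)+\sum_{j\ne i}(1+\zeta_j)(\bQ_{jj}-\bQ_{ji})=-z_it_Kh_i(\chi-\bQ_{ii})
\]
by \eqref{hh}. Likewise $\zeta_j(\bQ_{ii}-\bQ_{ij})=z_jt_Kh_j\bQ_{ii}$. Hence
$J_1=I_1$. In $J_2-I_2$ the sums over $n<l$ and $l\le n$ combine to
$\sum_j\bQ_{ij}\bQ_{ji}'$, so
\[
J_2-I_2=\sum_j(\bQ_{ij}-\bQ_{ii})\bQ_{ji}'+\sum_{j\ne i}(\bQ_{ii}-\bQ_{ij})\bQ_{ji}'=0 .
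\]
This proves the congruence. The last assertion follows from Stokes' theorem.
\end{proof}

\begin{re}
The proof uses the kernels only through the relations \eqref{E1} and \eqref{E2} below.
For $\gamma=1$ these relations also hold, with no inner variables, for the functions
\[
\left(\frac{\Delta(x)\Delta(y)}{\prod_{a,b}(x_a-y_b)}\right)^{1/\ka}
\prod_a\frac1{x_a-y_{\sigma(a)}} .
\]
So these may replace $g^{[n]}_\sigma$ for any $n\ge2$ with $\ka_n=1$. Under
\eqref{restriction}, doing so for all $n\ge2$ gives Nagoya's formula.
\end{re}

\subsection{Lemmas}

In the first lemma, $\equiv$ means equality modulo derivatives, with respect to the
inner variables only, of functions $U_1\cdots U_M\varphi$. Here $\varphi$ is rational,
and its denominator is a product of differences occurring in $U_1,\dots,U_M$.

\begin{lem}\label{lem kernel}
For $g_\sigma=g_\sigma(\gamma;x,y)$ and $1\le a\le M$ we have
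\begin{align}
\ka\pa_{y_{\sigma(a)}}\big((x_a-y_{\sigma(a)})g_\sigma\big)&\equiv
\gamma g_\sigma+\sum_{b\ne a}\frac{x_a-y_{\sigma(b)}}{y_{\sigma(a)}-y_{\sigma(b)}}\,
g_{\sigma\circ(ab)},\label{E1}\\
\ka(\pa_{x_a}+\pa_{y_{\sigma(a)}})g_\sigma&\equiv
\sum_{b\ne a}\Big(\frac1{x_a-x_b}+\frac1{y_{\sigma(a)}-y_{\sigma(b)}}\Big)
g_{\sigma\circ(ab)}.\label{E2}
\end{align}
\end{lem}

\begin{proof}
We use induction on $M$; the case $M=1$ is immediate. A permutation of $y$ multiplies
$U_M$ by a constant, so we may assume $\sigma=\mathrm{id}$. Write
$v_c=w_{M-1}^{(c)}$ for $c<M$, and $v_M=x_M$. Let $g'_\rho$ $(\rho\in\Sg_{M-1})$ be
the kernel with parameter $\gamma+1$ and arguments $(x_1,\dots,x_{M-1})$ and
$w_{M-1}$. Put
\[
[f]=U_M\sum_{\rho\in\Sg_{M-1}}\sgn(\rho)\,g'_\rho\cdot\rho(f),
\]
where $\rho$ replaces $v_c$ by $v_{\rho(c)}$ for $c<M$. Let
$\phi=\prod_{c=1}^M(v_c-y_c)^{-1}$, and let $\phi_b$ be $\phi$ with $y_a$ and $y_b$
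interchanged. Definition \ref{def kernel} says that $g_{\mathrm{id}}=[\phi]$ and
$g_{(ab)}=-[\phi_b]$. For $b\ne a$ we have the partial fraction identities
\begin{equation}\label{pf}
\frac{\phi}{v_a-y_b}-\frac{\phi-\phi_b}{v_a-v_b}=\frac{\phi_b}{v_a-y_a},\qquad
\frac{\phi}{y_a-v_b}-\frac{\phi-\phi_b}{y_a-y_b}=\frac{\phi_b}{y_a-v_a}.
\end{equation}
Put $S=(1-\ka)\phi+\sum_{b\ne a}\phi_b$. Since
\[
\ka\pa_{y_a}\log U_M=\sum_{b=1}^M\frac1{y_a-v_b}-\sum_{b\ne a}\frac1{y_a-y_b}
+\frac{\gamma+1}{x_M-y_a},
\]
the second identity in \eqref{pf} gives
\begin{equation}\label{Y}
Y:=\ka\pa_{y_a}[\phi]+\sum_{b\ne a}\frac{[\phi_b]}{y_a-y_b}
=\Big[\frac{(\gamma+1)\phi}{x_M-y_a}-\frac S{v_a-y_a}\Big].
\end{equation}
Let $\mathcal E_1$ and $\mathcal E_2$ be the left side minus the right side of
\eqref{E1} and \eqref{E2}. Then
\begin{align}
\mathcal E_1&=(x_a-y_a)Y+[S-(\gamma+1)\phi]
=\Big[(\gamma+1)\frac{x_a-x_M}{x_M-y_a}\phi-\frac{x_a-v_a}{v_a-y_a}S\Big],\label{def1}\\
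\mathcal E_2&=\ka\pa_{x_a}[\phi]+\sum_{b\ne a}\frac{[\phi_b]}{x_a-x_b}+Y.\label{def2}
\end{align}
In particular $\mathcal E_1=0$ for $a=M$.

Now let $a<M$. Let $s_b$ interchange $v_a$ and $v_b$, and put
\[
\mathcal Df=\ka U_M^{-1}\pa_{v_a}(U_Mf)+\sum_{b\ne a,M}\frac{s_bf}{v_a-v_b}.
\]
Let $f$ be $\phi$ or $(v_a-y_a)\phi$. Apply $\ka\pa_{v_{\rho(a)}}$ to the $\rho$-th
term of $[(x_a-v_a)f]$, use \eqref{E1} for $g'$, and replace $\rho$ by
$\rho\circ(ab)$ in the terms containing $g'_{\rho\circ(ab)}$. The result is
\begin{equation}\label{R1}
[(x_a-v_a)\mathcal Df+(\gamma+1)f]\equiv0 .
\end{equation}
In the same way, applying $\ka(\pa_{x_a}+\pa_{v_{\rho(a)}})$ to the $\rho$-th term of
$[\phi]$ and using \eqref{E2} for $g'$, we get
\begin{equation}\label{R2}
\ka\pa_{x_a}[\phi]\equiv\Big[\mathcal D\phi+\frac\phi{x_a-x_M}
-\sum_{b\ne a,M}\frac{\phi_b}{x_a-x_b}\Big].
\end{equation}
Put $W=(\gamma\phi-\phi_M)/(v_a-x_M)$. We have
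\[
\ka\pa_{v_a}\log U_M=\sum_{b=1}^M\frac1{v_a-y_b}-\sum_{b\ne a}\frac1{v_a-v_b}
+\frac\gamma{v_a-x_M},
\]
so the first identity in \eqref{pf} gives
\begin{align*}
\mathcal D\phi&=\frac S{v_a-y_a}+W,\\
\mathcal D\big((v_a-y_a)\phi\big)&=(v_a-y_a)\mathcal D\phi+\ka\phi-\sum_{b\ne a,M}\phi_b
=(\gamma+1)\phi+(x_M-y_a)W .
\end{align*}
Take $f=(v_a-y_a)\phi$ in \eqref{R1} and divide by $x_M-y_a$. This gives
\[
J:=\Big[(x_a-v_a)W+(\gamma+1)\frac{x_a-y_a}{x_M-y_a}\phi\Big]\equiv0 .
\]
Adding \eqref{R1} with $f=\phi$ to \eqref{def1}, we find $\mathcal E_1\equiv J\equiv0$.
Substituting \eqref{Y} and \eqref{R2} in \eqref{def2}, we find
\[
\mathcal E_2\equiv\Big[W+\frac{\phi+\phi_M}{x_a-x_M}+\frac{(\gamma+1)\phi}{x_M-y_a}\Big]
=\frac J{x_a-x_M}\equiv0 .
\]
Both divisions are allowed, because $x_M-y_a$ and $x_M-x_a$ occur in $U_M$ and contain
no inner variable.

It remains to prove \eqref{E2} for $a=M$. Sum \eqref{E2} over all $a$. The right sides
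cancel by antisymmetry. The sum of the left sides is $\equiv0$, since
$g_{\mathrm{id}}$ is invariant under simultaneous translation of all its variables.
So the case $a=M$ follows from the others.
\end{proof}

For two sets of variables $t,t'$, let $s_m$ interchange $t_l$ and $t_l'$ for all
$l\ge m$; thus $s_{K+1}$ is the identity. Put $r_m=t_m/(t_m-t_m')$ and
\[
B_nf=s_nf+\sum_{m=n}^Kr_m\cdot(s_{m+1}f-s_mf).
\]
We write $B_n^{ab}$ for this operator when $t=t^{(a)}$ and $t'=t^{(b)}$.

\begin{lem}\label{lem ibp}
Let $f$ be a polynomial in the $t_m^{(b)}$ and the $(1-z_jt_K^{(b)})^{-1}$. For
$1\le a\le M$ and $1\le n\le K$ we have, with $t=t^{(a)}$,
\[
\Big\langle\tau_n\Big(\ka\sum_{m=n}^Kt_m\pa_{t_m}+\lambda_n
-\sum_{j=1}^N\theta_jz_jt_Kh_j+\sum_{b\ne a}B_n^{ab}\Big)f+\ka_nt_nf\Big\rangle\equiv0 .
\]
\end{lem}

\begin{proof}
Subtracting \eqref{E1} from $x_a$ times \eqref{E2} gives
\begin{equation}\label{E3}
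\ka(x_a\pa_{x_a}+y_{\sigma(a)}\pa_{y_{\sigma(a)}})g_\sigma\equiv-(\gamma+\ka)g_\sigma
+\sum_{b\ne a}\Big(\frac{x_a}{x_a-x_b}
+\frac{y_{\sigma(b)}}{y_{\sigma(a)}-y_{\sigma(b)}}\Big)g_{\sigma\circ(ab)} .
\end{equation}
Direct differentiation shows that $g^{[1]}$ satisfies \eqref{E1} exactly, with
$\gamma=\ka_1$ and $x=(1,\dots,1)$.

For each $m\ge n$, multiply the $\sigma$-th term of $\langle\tau_nf\rangle$ by
$\ka t_m^{(\sigma_m(a))}$ and differentiate with respect to $t_m^{(\sigma_m(a))}$. The
sum over $m$ and $\sigma$ is $\equiv0$. We expand it by the Leibniz rule, using
\eqref{E1} for the factor $\tau_ng^{[n]}$ and \eqref{E3} for the factors $g^{[m]}$ with
$m>n$.

In these relations the index $\sigma_m\sigma_{m-1}^{-1}$ of one kernel is replaced by
$\sigma_m\circ(ab)\circ\sigma_{m-1}^{-1}$, while the other indices stay fixed. This is
the effect of the substitution $\sigma_l\mapsto\sigma_l\circ(ab)$ for all $l\ge m$.
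Hence such a term with coefficient $\sigma(\varphi)$ sums to
$\langle s_m\varphi\rangle$, where $t'=t^{(b)}$. The contributions inside
$\langle\ \rangle$ are therefore as follows.
\begin{itemize}
\item The multipliers $t_m$ and the function $f$ give
$\ka\tau_n\big(K-n+1+\sum_{m\ge n}t_m\pa_{t_m}\big)f$.
\item The factor $U_0$ gives
$\tau_n\big(\sum_{m\ge n}\alpha_m-\ka-\sum_j\theta_jz_jt_Kh_j+\sum_{b\ne a}r_K\big)f$.
\item Each factor $g^{[m]}$ with $m>n$ gives
$\tau_n\big(-\ka_m-\ka+\sum_{b\ne a}(r_{m-1}-r_m)s_m\big)f$.
\item The factor $\tau_ng^{[n]}$ gives
$\ka_nt_nf+\tau_n\sum_{b\ne a}(1-r_n)s_nf$.
\end{itemize}
The constant multiples of $\ka$ cancel, and
$\sum_{m\ge n}\alpha_m-\sum_{m>n}\ka_m=\lambda_n$ by \eqref{alpha}. The terms belonging
to a given $b$ add up to $\tau_nB_n^{ab}f$.
\end{proof}

\begin{lem}\label{lem B}
We have $B_nh_i=h_ih_i'$ and, for all $j$ and $l$,
\[
B_n(h_i\tau_l'h_j')=(h_i-h_j)\tau_l'h_i'h_j'+h_jh_i'\cdot
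\begin{cases}\tau_l'&(l<n),\\ \tau_n'+t_n'&(l=n),\\ 0&(l>n).\end{cases}
\]
\end{lem}

\begin{proof}
For $0\le k<n$ we have $B_nt_k'=t_k'$. For $k\ge n$ we have
$B_nt_k'=t_k+r_k(t_k'-t_k)=0$. Every $s_m$ with $m\le K$ sends $h_ih_j'$ to
$h_jh_i'$, so
\[
B_n(t_k'h_ih_j')=(B_nt_k')h_jh_i'+t_k'r_K(h_ih_j'-h_jh_i').
\]
Moreover
$r_K(h_ih_j'-h_jh_i')=(z_i-z_j)t_Kh_ih_jh_i'h_j'=(h_i-h_j)h_i'h_j'$.
The difference of the cases $k=l-1$ and $k=l$ is the second formula. The case $k=0$,
with $z_j$ replaced by $0$, is the first.
\end{proof}

\section{Completeness}

By Proposition \ref{prop irred}, it is enough to find one cycle on which the integral
does not vanish. Let $\Pi\subset\mathbb R^d$ be the polytope defined by
$0\le t_1^{(1)}\le\dots\le t_1^{(M)}\le1$ and by the interlacing conditions
\begin{equation}\label{interlace}
0\le w_k^{(1)}\le w_{k-1}^{(1)}\le w_k^{(2)}\le\dots\le w_{k-1}^{(k-1)}\le w_k^{(k)}\le x_k
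\qquad(1\le k\le M)
\end{equation}
for each kernel $g^{[n]}$, $2\le n\le K$, where $x=t_{n-1}$ and $w_M=t_n$. When all
$|z_i|<1$, the interior of $\Pi$ lies in $\mathcal T_\bz$. On it we define powers of
$1-z_it_K^{(a)}$ by their principal values, and powers of the other affine functions
by taking absolute values. For a proper face $\cF$ of $\Pi$, let $\ell_\cF/\ka$ be the
sum of the exponents of $U$ along the hyperplanes containing $\cF$. By
Lemma \ref{lem face}, $\ell_\cF$ is a nonzero linear form. By Lemma \ref{lem cont},
\[
\Psi^\circ(\bq,\bz)=\int_\Pi\omega\,dt\,dw
\]
continues to a meromorphic function of $(\ka,\mu)$ for $\ka\ne0$.

Let $\mathcal R$ consist of $\mathcal R_0$, the forms $\ell_\cF$, and the forms
\[
j+1,\quad\lambda_n+j,\quad\ka_n+j,\quad\lambda_n-\ka_n+j
\qquad(0\le j<M,\ 1\le n\le K),
\]
where $\lambda_n=e_0-e_n+1$ as before. We call $(\ka,\mu)$ \emph{non-resonant} if
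$\ell(\mu)\notin\ka\Z$ for all $\ell\in\mathcal R$. This excludes a locally finite
union of hyperplanes in $\{\ka\ne0\}$. It holds, for example, if $1$, $\ka$ and the
entries of $\mu$ are linearly independent over $\Q$.

\begin{thm}\label{thm complete}
Let $\nu=M$.

{\rm(1)} If $(\ka,\mu)$ is non-resonant, the analytic continuations of $\Psi^\circ$ in
$\bz$ span the space of $V(M)$-valued solutions. Every such solution equals $\Psi_C$
for some twisted cycle $C$.

{\rm(2)} Let $P_0=(\ka,\mu)$ be arbitrary with $\ka\ne0$, let $P_1$ be non-resonant, and
put $P_\varepsilon=P_0+\varepsilon(P_1-P_0)$. Every $V(M)$-valued solution at $P_0$ is
the limit, as $\varepsilon\to0$, of integrals $\Psi_{C(\varepsilon)}$ at
$P_\varepsilon$. It is also a finite linear combination of Laurent coefficients at
$\varepsilon=0$ of analytic continuations of $\Psi^\circ$.
\end{thm}

\begin{proof}
Fix a base point $\bz^0\in\mathcal Z$ with all $|z_i^0|<1$. Suppose that $(\ka,\mu)$ is
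non-resonant. By Theorem \ref{thm IF} and Lemma \ref{lem cont}, $\Psi^\circ$ is a
solution, and $\Psi^\circ(\bz^0)=\Psi_C(\bz^0)$ for some twisted cycle $C$. Hence
$\Psi^\circ=\Psi_C$. By Lemma \ref{lem value}, $\Psi^\circ\ne0$. Its analytic
continuations span a nonzero space stable under monodromy, which is the whole solution
space by Proposition \ref{prop irred}. Each continuation is the integral over a
transport of $C$. This proves (1).

Let $r=\dim V(M)$. Choose $r$ loops such that the continuations
$\Psi^\circ_1,\dots,\Psi^\circ_r$ along them form a basis at $P_1$. Solutions of
\eqref{Sch} depend holomorphically on the parameters and on their initial values. So
the $\Psi_k^\circ$ are meromorphic in $\varepsilon$ on the connected set where the first
coordinate of $P_\varepsilon$ is nonzero. Their determinant at $\bz^0$ is nonzero at
$\varepsilon=1$.

Given a solution $\Psi$ at $P_0$, let $\Psi_\varepsilon$ be the solution at
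$P_\varepsilon$ with the same value at $\bz^0$. It is holomorphic at $\varepsilon=0$.
By Cramer's rule, $\Psi_\varepsilon=\sum_kc_k(\varepsilon)\Psi_k^\circ$ with
meromorphic functions $c_k$. The coefficient of $\varepsilon^0$ gives the second
assertion of (2). Finally, for $\ell\in\mathcal R$ the function $\ell/\ka$ is, along
the line $P_\varepsilon$, either nonconstant or a non-integer constant. So
$P_\varepsilon$ is non-resonant for small $\varepsilon\ne0$, and (1) applies to
$\Psi_\varepsilon$.
\end{proof}

For $M=0$ the $V(0)$-valued solutions are the constants, which we regard as integrals
of dimension zero. Propositions \ref{prop class} and \ref{prop quotient} and
Theorem \ref{thm complete} now give the following.

\begin{cor}\label{cor all}
Let $\ka\ne0$, and let $\nu$ and $\mu$ be arbitrary. The space of polynomial solutions
of \eqref{Sch} is spanned by
\begin{enumerate}
\item the limits of the integrals $\Psi_C$ with $M=\nu$, if $\nu\in\Z_{\ge0}$;
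\item the functions \eqref{projection}, where $\Psi'$ is a limit of the integrals for
the primed system with $M=-\sum_{n=1}^K\ka_n$, if $\ka_1,\dots,\ka_K\in\Z_{\le0}$.
\end{enumerate}
If neither condition holds, there is no nonzero polynomial solution.
\end{cor}

\begin{re}
Twisted cycles alone do not suffice at all parameters. Let $L=2$ and $N=M=1$, and
suppose that $\alpha_1/\ka$, $-\ka_1/\ka$ and $\theta_1/\ka$ are positive integers. Then
$\omega$ is a polynomial in the integration variable, so every $\Psi_C$ is zero.
\end{re}

\subsection{Lemmas}
We use $\alpha_n$, $\ka_n$, $\theta_i$ as coordinates on the space of $\mu$.

\begin{lem}\label{lem face}
If all $\alpha_n$ and $-\ka_n$ are real and sufficiently large, then
$\ell_\cF(\mu)>0$ for every proper face $\cF$ of $\Pi$.
\end{lem}

\begin{proof}
Take a point in the relative interior of $\cF$. One of our hyperplanes contains $\cF$
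exactly when it contains this point. The form $\ell_\cF$ does not involve the
$\theta_i$. The coefficient of $\alpha_n$ is the number of $a$ with $t_n^{(a)}=0$, and
that of $-\ka_1$ is the number of $a$ with $t_1^{(a)}=1$. For $n\ge2$ the coefficient
of $-\ka_n$ is, in the variables of $g^{[n]}$,
\[
\sum_{k=1}^M\Big(\#\{b\mid w_k^{(b)}=x_k\}-\#\{c\mid w_{k-1}^{(c)}=x_k\}\Big).
\]
Each term is non-negative, because $w_{k-1}^{(c)}=x_k$ forces $w_k^{(c+1)}=x_k$. If
$k$ is the least index with $w_k^{(k)}=x_k$, then $w_{k-1}^{(c)}<x_{k-1}\le x_k$ for all
$c$, so the $k$-th term is positive.

It remains to treat the case where all these coefficients vanish. Then all coordinates
are positive, $t_1^{(M)}<1$, and $w_k^{(k)}<x_k$ in every kernel. The only factors of
$U^\ka$ which can contribute multiply to
\[
\Delta(t_1)^2\prod_{\text{kernels}}\ \prod_{k=1}^{M-1}
\frac{\prod_{b,c}(w_k^{(c)}-w_{k+1}^{(b)})}{\Delta(w_k)^2}.
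\]
Let $n_k(\xi)$ be the number of entries of $w_k$ equal to $\xi$. Then
\[
\ell_\cF=2\,\#\{a<b\mid t_1^{(a)}=t_1^{(b)}\}
+\sum_{\text{kernels}}\sum_\xi\sum_{k=1}^{M-1}n_k(\xi)\big(n_{k+1}(\xi)-n_k(\xi)+1\big).
\]
Interlacing gives $|n_{k+1}(\xi)-n_k(\xi)|\le1$, so all terms are non-negative. Our
point lies on the boundary of $\Pi$. Hence either the first term is positive, or
$n_k(\xi)n_{k+1}(\xi)>0$ for some kernel, some $\xi$ and some $k$. In the second case
take the least such $k$. Then $n_k(\xi)=1$, and the corresponding term is positive.
\end{proof}

\begin{lem}\label{lem cont}
Let all $|z_i|<1$ and let $\varphi\in\mathcal O$. The integral $\int_\Pi U\varphi$
converges on a nonempty open set of $(\ka,\mu)$ and continues meromorphically to
$\{\ka\ne0\}$. It is holomorphic where no $\ell_\cF/\ka$ is an integer. At such a point
there is a twisted cycle $C$ with $\int_\Pi U\varphi=\int_CU\varphi$ for all
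$\varphi\in\mathcal O$, and $\Psi^\circ$ is holomorphic on the polydisc $|z_i|<1$.
\end{lem}

\begin{proof}
This is the usual regularization of a bounded chamber (compare \cite{AK}). A simplex
of the barycentric subdivision of $\Pi$ has as vertices the barycentres
$b_0,\dots,b_d$ of a flag of faces $\cF_0\subset\dots\subset\cF_d=\Pi$. Parametrize it
by
\[
b_0+\sum_{k=1}^du_0\cdots u_{k-1}(b_k-b_{k-1}),\qquad u\in[0,1]^d .
\]
The Jacobian is a constant times a monomial. Suppose that an affine function is positive
inside $\Pi$ and vanishes on $\cF_{k-1}$ but not on $\cF_k$. Then it equals
$u_0\cdots u_{k-1}$ times a convex combination of its positive values at
$b_k,\dots,b_d$. So the integrand is $\prod_ku_k^{\ell_{\cF_k}/\ka+m_k}$, with
$m_k\in\Z$, times a function which is smooth on the closed cube and holomorphic in the
parameters.

For $\mu$ as in Lemma \ref{lem face} and small $\ka>0$, and on a complex neighbourhood
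of such a point, all these exponents have large real part. There the integral
converges. Integration by parts in the $u_k$ gives the stated continuation, and for the
integrand $\omega$ it preserves holomorphy in $\bz$. On the same open set, Stokes'
theorem shows that the integral of any derivative of $U\varphi$ is zero. This identity
persists under continuation.

Thus $\int_\Pi$ is a linear functional on $U\mathcal O/\!\equiv$, which is the top
algebraic twisted de Rham cohomology of $\mathcal T_\bz$. By the comparison theorem
\cite[II.6]{De}, integration identifies the dual of this space with
$H_d(\mathcal T_\bz,\mathcal S^*)$.
\end{proof}

\begin{lem}\label{lem value}
With $\beta=1/\ka$, we have
\[
\Psi^\circ(0,0)=M!\,\Gamma(\beta)^{(K-1)\binom M2-M}\prod_{j=0}^{M-1}
\left\{\Gamma\big((j+1)\beta\big)\prod_{n=1}^K
\frac{\Gamma\big((\lambda_n+j)\beta\big)\Gamma\big(-(\ka_n+j)\beta\big)}
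{\Gamma\big((\lambda_n-\ka_n+j)\beta\big)}\right\}.
\]
\end{lem}

\begin{proof}
We may assume that $\beta$, the $\alpha_n$ and the $-\ka_n$ are large and positive. We
integrate one row at a time, in the manner of \cite{An}. The Dixon--Anderson integral
(\cite{An}, see also \cite{FW}) states that, for $c_0<\dots<c_k$ and $s_j>0$,
\begin{equation}\label{DA}
\int_{c_0<y_1<c_1<\dots<y_k<c_k}\Delta(y)\prod_{b=1}^k\prod_{j=0}^k|y_b-c_j|^{s_j-1}dy
=\frac{\prod_j\Gamma(s_j)}{\Gamma(\sum_js_j)}\prod_{i<j}(c_j-c_i)^{s_i+s_j-1}.
\end{equation}

At $\bq=0$ the sums in \eqref{bracket} separate, and
$\omega=M!\,U_0\,g^{[1]}\prod_{n\ge2}\sum_\sigma g^{[n]}_\sigma$. Summing successively
over $\rho_M,\rho_{M-1},\dots$ in Definition \ref{def kernel} gives
$\sum_\sigma g_\sigma=\prod_kU_kG_k$. Here $G_k$ is the determinant of the matrix
$\big(1/(v_a-w_k^{(b)})\big)_{a,b=1}^k$ with $v=(w_{k-1},x_k)$. On $\Pi$, Cauchy's
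formula reads
\[
G_k=\frac{\Delta(w_k)\Delta(w_{k-1})\prod_c(x_k-w_{k-1}^{(c)})}
{\prod_{b,c}|w_{k-1}^{(c)}-w_k^{(b)}|\,\prod_b(x_k-w_k^{(b)})}.
\]
Apply \eqref{DA} with the points $(0,w_{k-1},x_k)$ and the exponents
$(s,\beta,\dots,\beta,-\gamma_k\beta)$. The powers of $x_k-w_{k-1}^{(c)}$ cancel, and
the integral over the range \eqref{interlace} is
\begin{multline*}
\int\Delta(w_k)^\beta\prod_b(w_k^{(b)})^{s-1}U_kG_k\,dw_k
=\frac{\Gamma(s)\Gamma(\beta)^{k-1}\Gamma(-\gamma_k\beta)}{\Gamma(s+(k-1-\gamma_k)\beta)}\\
\times x_k^{s-\gamma_k\beta-1}\prod_{j<k}(x_k-x_j)^\beta\cdot
\Delta(w_{k-1})^\beta\prod_c(w_{k-1}^{(c)})^{s+\beta-1}.
\end{multline*}
Use this for $k=M,\dots,1$, with $s+(M-k)\beta$ in place of $s$. We obtain
\begin{multline*}
\int\Delta(y)^\beta\prod_ay_a^{s-1}\sum_\sigma g_\sigma(\gamma;x,y)\,dy\,dw\\
=\Gamma(\beta)^{\binom M2}\prod_{j=0}^{M-1}
\frac{\Gamma(s+j\beta)\Gamma(-(\gamma+j)\beta)}{\Gamma(s+(j-\gamma)\beta)}\cdot
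\Delta(x)^\beta\prod_ax_a^{s-\gamma\beta-1}.
\end{multline*}
We have $\lambda_K=\alpha_K$ and $\lambda_{n-1}=\lambda_n-\ka_n+\alpha_{n-1}$. So at
$\bz=0$ we can apply this formula for $n=K,\dots,2$ with $s=\lambda_n\beta$ and
$\gamma=\ka_n$. What remains is Selberg's integral \cite{FW},
\[
\int_{0<y_1<\dots<y_M<1}\Delta(y)^{2\beta}\prod_ay_a^{s-1}(1-y_a)^{s'-1}dy
=\prod_{j=0}^{M-1}\frac{\Gamma(s+j\beta)\Gamma(s'+j\beta)\Gamma((j+1)\beta)}
{\Gamma(s+s'+(M+j-1)\beta)\Gamma(\beta)},
\]
with $s=\lambda_1\beta$ and $s'=-(\ka_1+M-1)\beta$. Collecting the factors gives the
formula.
\end{proof}

\end{document}
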